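# The Ziegler spectrum of a hypersurface singularity: a trichotomy

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $\neq 2$. Let $R=k[[x_0,\dots,x_d]]/(f)$, where $d\ge1$ and $f$ is a nonzero nonunit, and let $\mathfrak m$ be its maximal ideal.

Write $\mathrm{CM}(R)$ for the category of finitely generated maximal Cohen–Macaulay modules and $\mathcal D(R)$ for the definable category it generates. The Ziegler spectrum $\mathrm Z(R)$ of $\mathcal D(R)$ is the Ziegler closure of the indecomposables of $\mathrm{CM}(R)$. Let $\mathrm{CB}(R)$ be its Cantor–Bendixson rank. Let $\mathrm{KG}(R)$ be the Krull–Gabriel dimension of $\mathcal D(R)$, equivalently the m-dimension of its lattice of pp-formulae. The value $\infty$ means "undefined".

The rings $A_\infty^d$ and $D_\infty^d$ are the quotients of $k[[x,y,z_2,\dots,z_d]]$ by
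$$x^2+z_2^2+\dots+z_d^2\qquad\text{and}\qquad x^2y+z_2^2+\dots+z_d^2 .$$

### Previously known results

* Puninski [Pu] described $\mathrm Z(A^1_\infty)$ and proved $\mathrm{CB}=\mathrm{KG}=2$. He conjectured that both invariants equal $2d$ for $A_\infty^d$.
* Los and Puninski [LP] treated the curve $D^1_\infty$, again obtaining the value $2$.
* Hiramatsu [Hi] studied the *stable* category $\underline{\mathrm{CM}}(R)$. Its functor category has Krull–Gabriel dimension $0$ in finite CM type, and $2$ for $A^d_\infty$ and $D^d_\infty$. This does not determine $\mathrm{KG}(R)$.
* Nakamura [N] characterised finite CM type of complete Gorenstein orders by compactness of all indecomposable pure-injectives in the stable category of Gorenstein-projective modules.

These are the strongest results I know; the literature is cited from memory. I know of no earlier determination of $\mathrm{CB}(A^d_\infty)$ or $\mathrm{KG}(A^d_\infty)$ for $d\geq2$, and no classification of the hypersurfaces for which these invariants exist.

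### New results

We compute both invariants for every hypersurface, in every dimension.

**Theorem A.**
$$\mathrm{CB}(R)=\mathrm{KG}(R)=\begin{cases} d&\text{if $R$ has finite CM type,}\\ d+1&\text{if $R\cong A^d_\infty$ or $R\cong D^d_\infty$,}\\ \infty&\text{in all other cases.}\end{cases}$$
*In the last case the functor category of $\underline{\mathrm{CM}}(R)$ has no Krull–Gabriel dimension either.*

Thus Puninski's conjecture is false for every $d\ge2$. Moreover, the hypersurfaces treated by Hiramatsu are the only ones whose stable Krull–Gabriel dimension exists.

We also extend Puninski's classification of points to both series and all dimensions. Let $R$ be $A^d_\infty$ or $D^d_\infty$. Its singular locus is defined by the prime $\mathfrak s=(x,z_2,\dots,z_d)$, and $R/\mathfrak s=k[[y]]$. Put $\widehat M_{\mathfrak p}=M\otimes_R\widehat{R_{\mathfrak p}}$.

Call an indecomposable $X\in \mathrm{CM}(R)$ *special* if it is not locally free on the punctured spectrum, that is, if $X_{\mathfrak s}$ is not free. For such $X$, choose a projective cover $L\to\widehat X_{\mathfrak s}$ over $\widehat R_{\mathfrak s}$ and form the pullback
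$$P_X=X\times_{\widehat X_{\mathfrak s}}L .$$

**Theorem B.** *For $R=A^d_\infty$ or $D^d_\infty$, the points of $\mathrm Z(R)$ and their Cantor–Bendixson ranks are exactly the following.*

| Points | Rank |
|---|---|
| non-special indecomposables of $\mathrm{CM}(R)$ | $0$ |
| $X$ and $P_X$, for $X$ special | $1$ |
| nonfree indecomposable summands of $\widehat X_{\mathfrak s}$, for $X$ special | $2$ |
| $\widehat R_{\mathfrak p}$, for a prime $\mathfrak p\ne\mathfrak m$ | $1+\dim R/\mathfrak p$ |

For $A^1_\infty$, the modules $X,P_X,\widehat X_{\mathfrak s},\widehat R_{\mathfrak s}$ are Puninski's $I_\infty,\widetilde R,G,Q$.

Sections 3 and 4 treat the finite values by filtering functors by their support. For the value $\infty$, we associate with $f$ a possibly nonreduced curve of genus one. Slopes of bundles on that curve yield a densely ordered chain of compact open subsets of $\mathrm Z(R)$. This use of slopes is modelled on the theory of tubular algebras (Ringel, Geigle, Harland–Prest).

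## 2. Standard facts

**(F1) Functors** [Ho; Pr]. Every finitely generated module has a $\mathrm{CM}(R)$-preenvelope. The class $\mathcal D(R)$ consists of the direct limits of modules in $\mathrm{CM}(R)$. These are the modules on which every system of parameters is weakly regular, so $\mathcal D(R)$ is closed under extensions.

The category $\mathcal A=\mathcal A(R)$ of finitely presented additive functors $\mathrm{CM}(R)\to\mathrm{Ab}$ is abelian, and is the category of pp-pairs of $\mathcal D(R)$. Its objects extend to $\mathcal D(R)$ by direct limits, and evaluation at each module is exact. The functors vanishing on $R$ form the category of finitely presented functors on $\underline{\mathrm{CM}}(R)$. We write $U=\mathrm{Hom}(R,-)$.

**(F2) Dimension** [Pr, Chs. 7, 13]. Put $\mathcal A_{-1}=0$, and let $\mathcal A_n$ consist of the objects of finite length in $\mathcal A/\mathcal A_{n-1}$; continue transfinitely. Let $\operatorname{kg}F$ be the least $n$ with $F\in\mathcal A_n$. Then $\mathrm{KG}(R)=\sup_F\operatorname{kg}F$, and $\operatorname{kg}F$ is the m-dimension of the subobject lattice of $F$. In particular:

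* An exact functor that kills no nonzero object cannot decrease $\operatorname{kg}$.
* If $F$ has an infinite descending chain whose factors all have $\operatorname{kg}\ge n$, then $\operatorname{kg}F\ge n+1$.
* If $F$ has a chain of subobjects of order type $\mathbb Q$, then $\operatorname{kg}F=\infty$.

**(F3) The spectrum** [Pr, §§5.1, 5.3]. The sets $(F)=\{N:F(N)\neq0\}$ form a basis of compact open sets of $\mathrm Z(R)$. If $\mathrm{KG}(R)$ is finite, then $\mathrm{CB}(R)=\mathrm{KG}(R)$, and the rank of a point $N$ is
$$\min\{\operatorname{kg}F:F(N)\ne0\}.$$
In that case the points of rank $n$ correspond bijectively to the isomorphism classes of simple objects of $\mathcal A/\mathcal A_{n-1}$. The point corresponding to $F$ is the unique point of rank $\geq n$ in $(F)$.

Finitely generated modules over a complete local ring, and all Matlis duals, are pure-injective.

**(F4) Simple functors** (Auslander; see [LW, Ch. 13]). The simple objects of $\mathcal A$ are the functors $S_M=\mathrm{Hom}(M,-)/\mathrm{rad}(M,-)$, where $M$ is indecomposable and locally free on the punctured spectrum. For $M\not\cong R$ this is the existence criterion for almost split sequences. For $M=R$, dualise a CM approximation of $\mathfrak m$. The functor $S_M$ vanishes on all other indecomposables.

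**(F5) Matrix factorisations** (Eisenbud, Knörrer; see [LW, Ch. 8]). The category $\underline{\mathrm{CM}}(R)$ is equivalent to the homotopy category $\mathrm{HMF}(f)$. Let $R^\sharp$ be defined by $f+z^2$, with $z$ a new variable. Then:

* Every module in $\mathrm{CM}(R)$ is a summand of $N/zN$ for some $N\in\mathrm{CM}(R^\sharp)$.
* $R$ has finite CM type if and only if $R^\sharp$ does.
* There is a $k$-linear triangle equivalence $\underline{\mathrm{CM}}(R)\simeq\underline{\mathrm{CM}}(R^{\sharp\sharp})$ ("periodicity").

**(F6) Countable type** [BGS; LW, Ch. 14]. The rings $A^d_\infty$ and $D^d_\infty$ have infinitely many indecomposable CM modules, of which one or two are special. Over $A^1_\infty$ the indecomposables are $I_n=(x,y^n)$ for $n\ge0$, and $I_\infty=(x)$.

## 3. The values $d$ and $d+1$

For $F\in\mathcal A$ put $\operatorname{Supp}F=\bigcup_{M\in \mathrm{CM}(R)}\operatorname{Supp}F(M)$. If $F$ is a quotient of $\mathrm{Hom}(X,-)$, the annihilator of $F(X)$ kills $F$. Hence $\operatorname{Supp}F=\operatorname{Supp}F(X)$ is closed. Denote its dimension by $\dim F$.

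Let $\mathcal T$ be the Serre subcategory of functors killed by a power of $\mathfrak m$. Equivalently, these are the functors whose values on $\mathrm{CM}(R)$ are finite-dimensional over $k$. We have $\mathcal A_0\subseteq\mathcal T$. Let $\nu(R)$ be the number of isomorphism classes of simple objects of $\mathcal T/\mathcal A_0$.

**Lemma 3.1.** *Let $F\in\mathcal T$, and let $M$ be indecomposable and locally free on the punctured spectrum. Then $F$ has a finite filtration in $\mathcal A$ in which each factor either is $S_M$ or vanishes on $M$.*

*Proof.* If $F(M)\ne0$, the image of a nonzero map $\mathrm{Hom}(M,-)\to F$ surjects onto $S_M$, which lies in $\mathcal A$ by (F4). Now induct on $\dim_kF(M)$. ∎

Taking $M=R$ shows that $\nu(R)$, and whether $\mathcal T\subseteq\mathcal A_1$ holds, depend only on the $k$-linear category $\underline{\mathrm{CM}}(R)$. Both are therefore invariant under periodicity.

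We use two *comparison functors* $\rho:\mathrm{CM}(R')\to\mathrm{CM}(R)$.

1. Take $R'=R^\sharp$ and $\rho N=N/zN$.
2. Take $R'=k[[x,w,t]]/(w^2-x^2)\cong A^2_\infty$. The invariant ring of $(w,t)\mapsto(-w,-t)$ is $R=k[[x,y,z]]/(z^2-x^2y)\cong D^2_\infty$, where $y=t^2$ and $z=wt$. Let $\rho$ be restriction of scalars.

In both cases every $M\in\mathrm{CM}(R)$ is a summand of some $\rho N$. In case 1 this is (F5). In case 2 we use Herzog's argument: $R$ is an $R$-summand of $R'$, so $M$ is a summand of $\mathrm{Hom}_R(R',M)$, which has depth $2$.

A presentation of $X$ expresses $\mathrm{Hom}_R(X,\rho-)$ as the kernel of a map between finite powers of $U\rho\in\mathcal A(R')$. Thus $F\mapsto F\rho$ is an exact functor $\mathcal A(R)\to\mathcal A(R')$. It preserves $\mathcal T$ and kills no nonzero object, so
$$\operatorname{kg}F\le\operatorname{kg}F\rho. \tag{1}$$

We will twice propagate a statement along the route
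$$A^1_\infty\Longrightarrow A^3_\infty\Longrightarrow A^2_\infty\Longrightarrow D^2_\infty\Longrightarrow D^1_\infty. \tag{2}$$
The first step is periodicity, and the others pass from $R'$ to $R$. Periodicity then reaches every $A^d_\infty$ and $D^d_\infty$.

**Lemma 3.2.** *For $A^d_\infty$ and $D^d_\infty$ we have $\mathcal T\subseteq\mathcal A_1$. Also $\nu(A^1_\infty)\le2$.*

*Proof.* By (1) and (2), it suffices to treat $R=A^1_\infty$. Put
$$K=\ker(x:U\to U),\qquad F_1=K/yK,\qquad F_2=xU/xyU.$$
There is an exact sequence $F_1\to U/yU\to F_2\to0$.

Every object of $\mathcal T$ has a finite filtration with factors killed by $y$. Each such factor is a quotient of $H/yH$ for some $H=\mathrm{Hom}(X,-)$. Since $y$ is regular on CM modules, $H/yH$ embeds in $\mathrm{Hom}(X,U/yU)$, hence in a finite power of $U/yU$. So $F_1$ and $F_2$ generate $\mathcal T$ as a Serre subcategory.

The spaces $F_1(I_n)$, for $0\le n\le\infty$, are one-dimensional, and the inclusions $I_m\subseteq I_n$ for $m\geq n$ induce isomorphisms between them. The spaces $F_2(I_n)$, for $n<\infty$, are one-dimensional, and the maps $y:I_n\to I_{n+1}$ induce isomorphisms between them. Also $F_2(I_\infty)=0$.

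Hence, for any subfunctor $F'\subseteq F_i$, either $F'$ or $F_i/F'$ vanishes on all but finitely many indecomposables, and so has finite length. Thus each $F_i$ has length at most one modulo $\mathcal A_0$. ∎

**Proposition 3.3.** *Let $0\neq F\in\mathcal A$.*

1. *If $R$ has finite CM type, then $\operatorname{kg}F=\dim F$.*
2. *If $R$ is $A^d_\infty$ or $D^d_\infty$ and $\dim F\ge1$, then $\operatorname{kg}F=\dim F+1$. Consequently $\mathcal A_1=\mathcal T$.*

*Proof.* We use the following observation.

(∗) *If $M_{\mathfrak p}\in\operatorname{add}G_{\mathfrak p}$ and $F(M)_{\mathfrak p}\ne0$, then $F(G)_{\mathfrak p}\neq0$.*

Indeed, $a\cdot1_M$ factors through a finite power of $G$ for some $a\notin\mathfrak p$.

In case 1, let $c=0$ and let $G$ be the sum of all indecomposables. In case 2, let $c=1$ and let $G$ be the sum of $R$ and the special modules. In both cases $M_{\mathfrak p}\in\operatorname{add}G_{\mathfrak p}$ for all $M\in\mathrm{CM}(R)$ and all $\mathfrak p\ne\mathfrak m$.

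*Upper bound.* We prove $\operatorname{kg}F\le n+c$ by induction on $n=\dim F$. For $n=0$, case 2 is Lemma 3.2, and in case 1 the length of $F$ is at most $\dim_kF(G)$.

Let $n\geq1$, and let $\mathfrak p_1,\dots,\mathfrak p_r$ be the primes in $\operatorname{Supp}F$ with $\dim R/\mathfrak p_i=n$. The function
$$\ell(F')=\sum_i\operatorname{length}_{R_{\mathfrak p_i}}F'(G)_{\mathfrak p_i}$$
is finite and additive on subquotients of $F$. If $\ell(F')=0$, then $\dim F'<n$ by (∗), so $F'\in\mathcal A_{n+c-1}$. Hence $F$ has length at most $\ell(F)$ modulo $\mathcal A_{n+c-1}$.

*Lower bound.* Suppose $\dim F\ge n\ge1$. Choose primes $\mathfrak p\subset\mathfrak q$ in $\operatorname{Supp}F$ with $\dim R/\mathfrak p=n$ and $\dim R/\mathfrak q=n-1$, and choose $a\in\mathfrak q\setminus\mathfrak p$. By Nakayama's lemma, every factor $a^iF/a^{i+1}F$ has $\mathfrak q$ in its support. Induction and (F2) give $\operatorname{kg}F\ge n$, which proves case 1.

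In case 2 the same induction gives $\operatorname{kg}F\ge n+1$, once the case $n=1$ is established. So let $n=1$, and let $\mathcal M\neq\emptyset$ be the set of indecomposables $M$ with $F(M)_{\mathfrak p}\ne0$. Every factor $a^iF/a^{i+1}F$ is nonzero on every member of $\mathcal M$. By (F4), no factor has finite length if $\mathcal M$ is infinite or contains a special module.

One of these alternatives always holds. If $\mathcal M$ contains a non-special module, then $F(R)_{\mathfrak p}\ne0$ by (∗). By (∗) again, $\mathcal M$ contains every non-special indecomposable $M$ with $M_{\mathfrak p}\neq0$. There are infinitely many of these: the syzygy operator $\Omega$ permutes the infinitely many nonfree non-special indecomposables, and $M_{\mathfrak p}$ and $(\Omega M)_{\mathfrak p}$ cannot both vanish. Hence $\operatorname{kg}F\ge2$. ∎

Since $\dim U=d$, Proposition 3.3 and (F3) prove the first two cases of Theorem A.

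## 4. Proof of Theorem B

**Rank $0$.** This follows from (F3) and (F4).

**Ranks at least $2$.** Let $\mathfrak p\neq\mathfrak m$ and $M\in\mathrm{CM}(R)$. The flat module $\widehat R_{\mathfrak p}$ is a direct limit of finite free modules. Hence $\widehat M_{\mathfrak p}\in\mathcal D(R)$ and $F(\widehat M_{\mathfrak p})=F(M)\otimes\widehat R_{\mathfrak p}$.

By continuity, $R$-linear maps between finitely generated $\widehat R_{\mathfrak p}$-modules are $\widehat R_{\mathfrak p}$-linear. So every indecomposable summand $Y$ of $\widehat M_{\mathfrak p}$ is a point of $\mathrm Z(R)$.

If $F(Y)\ne0$, then $\mathfrak p\in\operatorname{Supp}F$. Also $(U/\mathfrak pU)(Y)\ne0$. By Proposition 3.3 and (F3), $Y$ has rank $1+\dim R/\mathfrak p$.

Conversely, let $N$ have rank $n+1\ge2$, and let $F$ represent the corresponding simple object. Then $\dim F=n$. Choose $\mathfrak p\in\operatorname{Supp}F$ with $\dim R/\mathfrak p=n$. The functor $F$ is nonzero on some $Y$ as above, and $Y$ has rank $n+1$. So $N\cong Y$ by (F3).

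For indecomposable $M$, the module $M_{\mathfrak p}$ is free unless $\mathfrak p=\mathfrak s$ and $M$ is special. This gives the last two rows of the table.

**The modules $P_X$ are points.** Put $\Lambda=\widehat R_{\mathfrak s}$, $P=P_X$ and $W=\ker(L\to\widehat X_{\mathfrak s})$. Then $0\ne W\subseteq\mathfrak sL$, and there is an exact sequence
$$0\to W\to P\to X\to0 .$$
The module $W$ is a summand of $\Omega X\otimes\Lambda$, so $P\in\mathcal D(R)$ by (F1).

The modules $X,L,\widehat X_{\mathfrak s}$ are $\mathfrak s$-adically complete. Their reductions modulo $\mathfrak s^n$ have finite filtrations by finitely generated $R$-modules and copies of $k((y))$. These reductions are therefore Matlis reflexive over $R$, and so are their submodules. Thus $P=\ker(X\oplus L\to\widehat X_{\mathfrak s})$ is an inverse limit of Matlis reflexive modules $P_n$. Hence $P=(\varinjlim P_n^\vee)^\vee$ is pure-injective.

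We have $W=\bigcap_ny^nP$. So $P$ determines $X$ and is not finitely generated. Since $X=P/W$ is indecomposable, in any decomposition $P=P'\oplus P''$ one summand, say $P''$, lies in $W$.

Now $L/P_{\mathfrak s}\cong X\otimes(\Lambda/R_{\mathfrak s})$. The module $\Lambda/R_{\mathfrak s}$ is flat and vanishes modulo $\mathfrak s$, so $\mathrm{Tor}_1^R(R/\mathfrak s,L/P_{\mathfrak s})=0$. It follows that
$$P''\subseteq P_{\mathfrak s}\cap\mathfrak sL=\mathfrak sP_{\mathfrak s}.$$
As $P''=P''_{\mathfrak s}$ is a summand of $P_{\mathfrak s}$, we get $P''=\mathfrak sP''\subseteq\bigcap_n\mathfrak s^nL=0$. So $P$ is indecomposable.

The functor $U/\mathfrak mU\in\mathcal A_1$ is nonzero on $X$ and on $P_X$, and neither module is on the list of points of rank $0$. Both therefore have rank $1$.

**There are no other points of rank $1$.** Let $\xi(R)$ be the number of special modules. Since $\mathcal A_1=\mathcal T$, the assertion is equivalent to $\nu(R)=2\xi(R)$. It holds for $A^1_\infty$ by Lemma 3.2. It is invariant under periodicity, because the special modules are the indecomposables with infinite-dimensional stable endomorphism ring. By (2), it remains to pass from $R'$ to $R$ along a comparison functor $\rho$.

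Let $X'$ be special over $R'$. Then $\rho P_{X'}$ is the pullback of $\rho X'\to\rho X'\otimes\Lambda$ along a surjection from a finite free $\Lambda$-module:

* For reduction modulo $z$, the sequence $0\to P_{X'}\to X'\oplus L'\to\widehat{X'}_{\mathfrak s'}\to0$ stays exact, since $z$ is regular on its last term.
* For restriction of scalars, $\mathfrak s'$ is the only prime over $\mathfrak s$, and $R'[1/y]$ is free over $R[1/y]$ with basis $1,t$.

Such a surjection is the sum of a projective cover and a map $\Lambda^j\to0$. Decomposing $\rho X'$, we see that $\rho P_{X'}$ is a finite sum of finitely generated indecomposables, modules $P_X$, and copies of $\Lambda$. So if $V$ is the sum of the rank $1$ points over $R'$, then $\rho V$ is a finite sum of points from our table.

Let $N$ be a rank $1$ point over $R$, and let $F\in\mathcal T$ represent its simple object. By Lemma 3.1 we may replace $F$ by a subquotient that represents the same simple object and vanishes on the finitely many rank $0$ summands of $\rho V$.

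By (1), $F\rho$ lies in $\mathcal A_1(R')\setminus\mathcal A_0(R')$. Since $\rho$ commutes with direct limits, $F(\rho V)=(F\rho)(V)\ne0$. Thus $F$ is nonzero on a summand of $\rho V$ of rank at least $1$. By (F3), that summand is $N$. ∎

## 5. Graded matrix factorisations of genus one

An *elliptic form* is a weighted homogeneous polynomial $w\in k[x,y,z]$ of degree $h$, of one of the following kinds. It need not be reduced.

| Weights of $x,y,z$ | $h$ | $w$ |
|---|---|---|
| $1,1,1$ | $3$ | any nonzero cubic |
| $1,1,2$ | $4$ | $z^2+q(x,y)$, with $q=0$ allowed |
| $2,1,3$ | $6$ | $z^2+q(x,y)$, with $x^3$ occurring in $q$ |

We regard a graded matrix factorisation of $w$ as a finite free module $M^0\oplus M^1$, with $M^i$ graded by $ih/2+\mathbb Z$, together with an odd map $\delta$ of degree $h/2$ satisfying $\delta^2=w$.

In the homotopy category $\mathrm{HMF}^{\rm gr}(w)$ we have $(h)\cong[2]$. The group $\mathrm{Hom}(M,N(n)[i])$ is the cohomology of the Hom complex in parity $i$ and degree $n+ih/2$.

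**Proposition 5.1.** *There is a nonempty class of objects of $\mathrm{HMF}^{\rm gr}(w)$, called good, and a real-valued function $\psi$ on it, such that the following hold for good $M,N$.*

* **(G1)** *$M(n)[i]$ is good, and $\psi(M(n)[i])=\psi(M)+i+2n/h$.*
* **(G2)** *$\mathrm{Hom}(M,N)=0$ unless $0\le\psi(N)-\psi(M)\le1$.*
* **(G3)** *Let $\psi(M)<\alpha<\beta<\psi(M)+1$. There is a nonzero map $a:M\to C$, with $C$ good and $\alpha<\psi(C)<\beta$, such that every map from $M$ to a good object with $\psi\ge\beta$ factors through $a$.*

The description of the grading shift in Step 2 is known from [BFK]. Step 3 is a version of results in [BK; HLST], and (G1) is Toda's Gepner condition [T]. We give proofs that cover nonreduced curves.

*Proof.* **Step 1: the curve.** Put $B=k[x,y,z]/(w)$ and $E=\operatorname{Proj}B$. The ring $B$ is Gorenstein of dimension $2$. Its $a$-invariant is $0$, because $h$ is the sum of the weights.

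The curve $E$ is covered by open sets $D_+(s)$ such that $B_s$ has a unit of degree $1$. In the three cases take $s\in\{x,y,z\}$, $s\in\{x,y\}$ and $s\in\{y,xz\}$. Hence $\mathcal L=\mathcal O(1)$ is an ample line bundle, and $\operatorname{coh}E$ is the category of finitely generated graded $B$-modules modulo those of finite length.

Moreover $\omega_E\cong\mathcal O$, $H^0(\mathcal L^n)=B_n$, and $H^1(\mathcal L^n)=0$ for $n>0$. In particular
$$H^0(\mathcal O)=k,\qquad \chi(\mathcal O)=0,\qquad e:=\chi(\mathcal L)\in\{1,2,3\}.$$
For perfect $M$ and any $N\in D^b(E)$, Serre duality gives
$$\mathrm{Hom}(M,N)^*\cong\mathrm{Hom}(N,M[1]).\tag{3}$$

**Step 2: the grading shift.** Put $R\Gamma_{\ge i}F=\bigoplus_{n\ge i}R\Gamma(F\otimes\mathcal L^n)$. Orlov's theorem [O], for a connected graded Gorenstein ring with $a$-invariant $0$, says that $R\Gamma_{\ge1}$ induces an equivalence
$$D^b(E)\simeq D^b(\operatorname{gr}B)/\operatorname{perf}B .$$
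By the same paper, the right side is equivalent to $\mathrm{HMF}^{\rm gr}(w)$, compatibly with $(1)$.

Let $\tau$ be the autoequivalence of $D^b(E)$ corresponding to $(1)$, and put $T=\tau\circ(-\otimes\mathcal L^{-1})$. We claim that for each $F$ there is a triangle
$$R\Gamma(F)\otimes_k\mathcal O\xrightarrow{\ \rm ev\ }F\longrightarrow TF\longrightarrow .\tag{4}$$

The object $TF$ corresponds to $R\Gamma_{\ge0}F$. The natural map $R\Gamma(F)\otimes B\to R\Gamma_{\ge0}F$ is an isomorphism in internal degree $0$. In degrees $\ge1$ it equals $R\Gamma_{\ge1}(\mathrm{ev})$, since $R\Gamma_{\geq1}\mathcal O=B_{\geq1}$. Its cone is therefore $R\Gamma_{\ge1}\operatorname{Cone}(\mathrm{ev})$. Its source is perfect, and (4) follows.

**Step 3: stability.** Put
$$r(F)=\chi(F\otimes\mathcal L)-\chi(F),\qquad Z(F)=-\chi(F)+\sqrt{-1}\,r(F).$$
Harder–Narasimhan filtrations for the slope $\chi/r$ make $Z$ a stability condition on $D^b(E)$ with heart $\operatorname{coh}E$ [Br, §5]. A semistable sheaf has phase $\phi=\frac1\pi\arg Z\in(0,1]$, with phase $1$ exactly for sheaves of finite length. We have $\phi(F[i])=\phi(F)+i$. Maps between semistable objects vanish when the phase decreases.

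A nonzero proper ideal $I\subset\mathcal O$ has $h^0(I)=0$ and $h^1(I)=\dim\mathrm{Hom}(I,\mathcal O)>0$. So $\chi(I)<0$, and $\mathcal O$ is stable of phase $1/2$.

The functors $-\otimes\mathcal L$ and $T$ act on $(r,\chi)$ by
$$(r,\chi)\mapsto(r,\chi+r),\qquad (r,\chi)\mapsto(r-e\chi,\chi).\tag{5}$$
The first clearly preserves semistability. We show that $T$ does too.

Let $\mathcal H$ be the heart generated by the semistable objects with phases in $(1/2,3/2]$. On $\mathcal H$ we have $\chi\geq0$, and a nonzero object with $\chi=0$ is semistable of phase $3/2$. Since $\mathcal O$ is stable, $\Sigma=\mathcal O[1]$ is a simple object of $\mathcal H$, with endomorphism ring $k$.

Let $F\in\mathcal H$. By (3), $\mathrm{Hom}(\Sigma,F[i])=0$ for $i\ne0,1$. The evaluation map $\mathrm{Hom}(\Sigma,F)\otimes\Sigma\to F$ is a monomorphism in $\mathcal H$, by simplicity. The long exact $\mathcal H$-cohomology sequence of (4) now gives $TF\in\mathcal H$.

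Nested hearts of bounded t-structures are equal, so $T\mathcal H=\mathcal H$. By (5), $T$ preserves the order of phases in $\mathcal H$. An object of $\mathcal H$ is semistable exactly when it has no subobject in $\mathcal H$ of larger phase. Hence $T$ and $T^{-1}$ preserve semistability.

Call an object *good* if it is nonzero, semistable and perfect. Let $\Gamma$ be the group generated by $[1]$, $-\otimes\mathcal L$ and $T$. By (4) and the above, $\Gamma$ preserves good objects. Each $\gamma\in\Gamma$ acts on their phases through an increasing homeomorphism $\bar\gamma$ of $\mathbb R$, which commutes with $\phi\mapsto\phi+1$ and lifts the linear action on rays.

**Step 4: all orbits of phases are dense.** Take a nonzero integer vector $(r,\chi)$. If $r\ne0$, powers of the first map in (5) achieve $|\chi|\le|r|/2$. If then $\chi\ne0$, powers of the second replace $r$ by $r'$ with
$$|r'|\le e|\chi|/2\le 3|r|/4 .$$
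So every rational line is $\Gamma$-equivalent to $r=0$ or to $\chi=0$. It is therefore fixed by an element of $\Gamma$ acting as a nontrivial unipotent matrix. The powers of that matrix attract every line to the fixed line.

Thus every orbit in $\mathbb P^1(\mathbb R)=\mathbb R/\mathbb Z$ is dense. Since $[1]\in\Gamma$, every orbit in $\mathbb R$ is dense.

**Step 5: conclusion.** Define
$$\psi(M)=\frac1h\sum_{j=0}^{h-1}\bar\tau^{\,j}(\phi(M)).$$
Then (G1) follows from $\tau^h\cong[2]$. The passage from $\phi$ to $\psi$ is an increasing homeomorphism commuting with $+1$, so it suffices to prove (G2) and (G3) for $\phi$. Property (G2) follows from semistability and (3).

For (G3), Step 4 lets us apply an element of $\Gamma$ and assume $\alpha<1<\beta$. Then $0<\phi(M)<1$. So $M$ is a pure one-dimensional sheaf of finite projective dimension, and it is locally free by the Auslander–Buchsbaum formula.

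For $n\gg0$, global generation of $M^\vee\otimes\mathcal L^n$ gives an exact sequence of vector bundles
$$0\to M\xrightarrow{a}C=(\mathcal L^n)^{\oplus m}\to Q\to0,$$
with $\alpha<\phi(C)<1$. A good object $N$ of phase $\geq\beta$ has the form $N'[j]$, with $N'$ a sheaf and $j\ge1$. Hence
$$\mathrm{Hom}(Q,N[1])=H^{j+1}(Q^\vee\otimes N')=0,$$
and every map $M\to N$ factors through $a$. ∎

## 6. Dense systems

In $\mathrm{HMF}(f)$ write $\mathrm{Hom}^*(X,Y)=\mathrm{Hom}(X,Y\oplus Y[1])$. A *dense system* is a family of maps $a_s:M\to C_s$, for $s\in\mathbb Q$, such that whenever $s<t$:

* **(D1)** the map $\mathrm{Hom}^*(C_s,C_t)\to\mathrm{Hom}^*(M,C_t)$ induced by $a_s$ is surjective;
* **(D2)** the map $\mathrm{Hom}^*(C_t,C_s)\to\mathrm{Hom}^*(M,C_s)$ induced by $a_t$ is not surjective.

**Lemma 6.1.** *If $\mathrm{HMF}(f)$ has a dense system, then $\mathrm{CB}(R)=\mathrm{KG}(R)=\infty$, and the stable functor category has no Krull–Gabriel dimension.*

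*Proof.* Put $F_s=\operatorname{coker}\underline{\mathrm{Hom}}(a_s,-)$. For $s<t$, the map $a_t$ factors through $a_s$ by (D1). So $F_s$ is a quotient of $F_t$, and $(F_s)\subseteq(F_t)$.

If $s<u<t$, then $F_s$ vanishes on $C_u\oplus C_u[1]$, whereas $F_t$ does not. Hence $\underline{\mathrm{Hom}}(M,-)$ has a chain of subobjects of type $\mathbb Q$. This proves the assertions about Krull–Gabriel dimension.

Each set $K_{st}=(F_t)\setminus(F_s)$ is compact. It is nonempty, since it contains an indecomposable summand of $C_u\oplus C_u[1]$.

Suppose every point has a Cantor–Bendixson rank. By compactness, the points of $K_{st}$ attain a largest rank $\lambda$. Those of rank $\lambda$ form a compact discrete set, so there are finitely many, say $n\ge1$. Choose $s<t$ with $(\lambda,n)$ lexicographically least. For $s<u<t$ we have $K_{st}=K_{su}\sqcup K_{ut}$. By minimality each piece contains $n$ points of rank $\lambda$, a contradiction. ∎

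### Adding terms of higher degree

Let $g\in k[[x,y,z]]$ be an elliptic form $w$ plus terms of weighted degree $>h$. A *lift* $\widetilde M$ of a graded factorisation $(M,\delta)$ of $w$ is a factorisation of $g$ on the completion of $M$, with differential
$$\tilde\delta=\delta+(\text{terms of degree}>h/2).$$

Every map between completed modules is a convergent sum of homogeneous components. Its *order* is the least degree that occurs. Write $\partial$ and $\tilde\partial$ for the differentials of the graded and lifted Hom complexes. The lowest component of a $\tilde\partial$-cocycle is a $\partial$-cocycle.

**Lemma 6.2.** *Every good object has a lift. For lifts $\widetilde M,\widetilde N$ of good objects, the following hold.*

1. *If $\psi(N(n))\ge\psi(M)$, every even $\partial$-cocycle of degree $n$ is the degree $n$ component of a morphism $\widetilde M\to\widetilde N$ of order $\ge n$.*
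2. *A morphism of order $\ge n$ whose degree $n$ component is a coboundary is homotopic to a morphism of order $\ge n+1$.*
3. *If $\psi(N(n))>\psi(M)+1$, every morphism of order $\ge n$ is null-homotopic.*
4. *If $\psi(N)\le\psi(M)+1$, the degree $0$ component of a null-homotopic morphism of order $\ge0$ is a coboundary.*

*Proof.* All vanishing statements below follow from (G1) and (G2).

To construct a lift, start with $\tilde\delta=\delta$. Suppose $\tilde\delta^2-g$ has order $h+j$, with $j\geq1$. It commutes with $\tilde\delta$, so its lowest component is a cocycle. The class of this cocycle lies in $\mathrm{Hom}(M,M(j)[2])=0$. Write the cocycle as $\partial\eta$, with $\eta$ of degree $h/2+j$. Replacing $\tilde\delta$ by $\tilde\delta-\eta$ raises the order of the error, and the process converges.

(1) Start with the given cocycle $u$. If $\tilde\partial u\neq0$, its lowest component is a cocycle of degree $h/2+j$, with $j>n$. Since $\mathrm{Hom}(M,N(j)[1])=0$, this component equals $\partial u_j$, with $u_j$ of degree $j$. Replace $u$ by $u-u_j$ and iterate.

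(2) If the component is $\partial\eta$, with $\eta$ of degree $n-h/2$, subtract $\tilde\partial\eta$.

(3) We have $\mathrm{Hom}(M,N(j))=0$ for all $j\ge n$. Iterate (2); the sum of the homotopies converges.

(4) Write the morphism as $\tilde\partial\eta$, with $\eta$ of order $j-h/2$. If $j<0$, the lowest component of $\eta$ is a cocycle, with class in $\mathrm{Hom}(M,N(j)[-1])=0$. Write it as $\partial\zeta$ and replace $\eta$ by $\eta-\tilde\partial\zeta$. After finitely many steps $j\ge0$. Now take components of degree $0$. ∎

**Proposition 6.3.** *$\mathrm{HMF}(g)$ has a dense system whose objects are annihilated, in the homotopy category, by all power series of weighted order $>h/2$.*

*Proof.* Fix a good object $M$. Choose real numbers
$$\psi(M)<\alpha_s<\beta_s<\psi(M)+1/h\qquad(s\in\mathbb Q)$$
with $\beta_s<\alpha_t$ for $s<t$. For example, use the gaps of a Cantor set.

Let $a_s:M\to C_s$ be given by (G3) for $(\alpha_s,\beta_s)$. Choose lifts of all these objects. By Lemma 6.2(1), choose lifts $\tilde a_s:\widetilde M\to\widetilde C_s$ of order $\ge0$. The annihilation statement follows from Lemma 6.2(3). Fix $s<t$.

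*Proof of (D1).* Let $N=C_t$ or $C_t[1]$, with lift $\widetilde C_t$ or $\widetilde C_t[1]$. For every $n$ we have $\psi(N(n))\in\psi(C_t)+\frac1h\mathbb Z$. Hence
$$\psi(N(n))<\psi(M)\qquad\text{or}\qquad\psi(N(n))>\beta_s.$$

Let $v:\widetilde M\to\widetilde N$ have order $\ge n$. In the first case its degree $n$ component is a coboundary, by (G2). In the second case that component is homotopic to $ba_s$ for some $b:C_s\to N(n)$, by (G3), and $b$ lifts by Lemma 6.2(1).

In either case, Lemma 6.2(2) lets us raise the order of $v$, modulo homotopy and maps factoring through $\tilde a_s$. After finitely many steps the remainder is null-homotopic, by Lemma 6.2(3). So $v$ factors through $\tilde a_s$ in $\mathrm{HMF}(g)$.

*Proof of (D2).* Suppose $\tilde a_s$ is homotopic to $c\,\tilde a_t$ for some $c:\widetilde C_t\to\widetilde C_s$. We have $\mathrm{Hom}(C_t,C_s(n))=0$ for $n\le0$, so by Lemma 6.2(2) we may assume that $c$ has order $\ge1$.

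Then $\tilde a_s-c\tilde a_t$ is null-homotopic, has order $\geq 0$, and has degree $0$ component $a_s$. Lemma 6.2(4) gives $a_s=0$ in $\mathrm{HMF}^{\rm gr}(w)$, contradicting (G3). ∎

### Adding variables

**Proposition 6.4.** *Let $f\in k[[x,y,z,t_1,\dots,t_m]]$. Suppose that*

* *$f|_{t=0}$ is an elliptic form of degree $h$ plus terms of higher weighted degree;*
* *each $(\partial f/\partial t_j)|_{t=0}$ has weighted order $>h/2$ or is zero.*

*Then $\mathrm{HMF}(f)$ has a dense system.*

*Proof.* Let $f_j\in S_j=k[[x,y,z,t_1,\dots,t_j]]$ be obtained from $f$ by setting the later variables to zero. Let $J_j\subset S_j$ be the ideal generated by $t_1,\dots,t_j$ and the series in $x,y,z$ of order $>h/2$.

We show by induction that $\mathrm{HMF}(f_j)$ has a dense system whose objects $C_s$ are annihilated by $J_j$. The case $j=0$ is Proposition 6.3.

Write $t=t_j$ and $f_j=f_{j-1}+tb$. By hypothesis $\bar b=b|_{t=0}$ lies in $J_{j-1}$. Let $K$ be the rank one factorisation $(t,b)$ of $tb$, and define
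$$\Theta:\mathrm{HMF}(f_{j-1})\to\mathrm{HMF}(f_j),\qquad \Theta X=X[[t]]\otimes_{S_j} K .$$

The Hom complex from $\Theta X$ to a factorisation $Y$ of $f_j$ is $K^\vee\otimes\mathrm{Hom}_{S_j}(X[[t]],Y)$. Up to parity, $K^\vee=(t,-b)$. It surjects onto $S_j/(t)$, and the kernel is isomorphic to the contractible factorisation $(1,-tb)$. Tensoring this exact sequence with the free module $\mathrm{Hom}_{S_j}(X[[t]],Y)$ gives an $S_j$-linear isomorphism
$$\mathrm{Hom}^*(\Theta X,Y)\cong\mathrm{Hom}^*(X,Y/tY),$$
natural in $X$.

Up to shift, $\Theta C_s/t\,\Theta C_s$ is the cone of $\bar b\cdot1_{C_s}$. This map is null-homotopic, so the cone is $C_s\oplus C_s[1]$. Hence
$$\mathrm{Hom}^*(\Theta X,\Theta C_s)\cong\mathrm{Hom}^*(X,C_s)^{\oplus2},$$
naturally in $X$, with $t$ acting as zero on the right.

It follows that the maps $\Theta a_s$ satisfy (D1) and (D2). Taking $X=C_s$ shows that $J_j$ annihilates $\Theta C_s$. ∎

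## 7. Completion of the proof of Theorem A

We show that either $R$ has finite CM type, or it is $A^d_\infty$ or $D^d_\infty$, or $\mathrm{HMF}(f)$ has a dense system. The case division is the classical one used in [BGS].

Regular rings have finite CM type, so assume $\operatorname{ord}f\ge2$. By the splitting lemma,
$$f=g(x_1,\dots,x_c)+z_1^2+\dots+z_r^2,\qquad g\in(x_1,\dots,x_c)^3 .$$
When looking for a dense system we may assume $r\ge1$, by periodicity. Proposition 6.4 applies in each of the following cases. The derivatives with respect to the unused variables $z_j$ always restrict to zero.

**(a) $c\ge3$ and $\operatorname{ord}g=3$.** After a linear change of coordinates, the cubic part of $g$ has nonzero restriction to $x_1,x_2,x_3$. Use these three variables, with weights $1,1,1$. The remaining derivatives have order $\ge2>3/2$.

**(b) $c\ge2$ and $\operatorname{ord}g\ge4$, including $g=0$.** Use $x_1,x_2,z_1$, with weights $1,1,2$. The remaining derivatives have order $\ge3>2$.

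**(c) $c=2$, $\operatorname{ord}g=3$, and $g\in(x,y^2)^3$ in some coordinates $x,y$.** Then $x^3$ occurs in $g$. Use $x,y,z_1$, with weights $2,1,3$.

Suppose none of (a)–(c) holds. If $c\le1$, then $R$ is either $A^d_\infty$ or a singularity of type $A_n$, which has finite CM type. Otherwise $c=2$ and $\operatorname{ord}g=3$.

*Suppose $g$ is not reduced.* Then $g=x^2q$ in suitable coordinates, with $q$ of order $1$. Since (c) fails, $q\notin(x,y^2)$. So $x,q$ are coordinates, and $R\cong D^d_\infty$.

*Suppose $g$ is reduced.* Let $C=k[[x,y]]/(g)$, with maximal ideal $\mathfrak n$ and normalisation $\overline C$. The Drozd–Roiter criterion [LW, Ch. 4] says that $C$ has finite CM type if $\overline C$ is generated by three elements over $C$ and $(\mathfrak n\overline C+C)/C$ is cyclic.

Put $V=k[[y]]$. After a linear change and Weierstrass preparation, we may assume
$$g=x^3+a_1x^2+a_2x+a_3,\qquad a_i\in y^iV.$$
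Then $\overline C$ is $V$-free of rank $3$. Since $x/y$ is integral, $\mathfrak n\overline C=y\overline C$. As $\overline C/V$ is free of rank $2$, we have
$$\overline C/C\cong V/(y^a)\oplus V/(y^b),\qquad a\le b.$$

If $a\ge2$, then $x-v\in y^2\overline C$ for some $v\in yV$. Replace $x$ by $x-v$. The polynomial $g$ is the characteristic polynomial of $x$ acting on $\overline C$, so now $a_i\in y^{2i}V$. This is case (c), which we excluded.

Hence $a\le1$, and $(\mathfrak n\overline C+C)/C=y(\overline C/C)$ is cyclic. So $C$ has finite CM type, and by (F5) so does $R$.

Theorem A now follows from Proposition 3.3, (F3) and Lemma 6.1. ∎

## References

* [BFK] M. Ballard, D. Favero, L. Katzarkov, *Orlov spectra: bounds and gaps*, Invent. Math. 189 (2012).
* [BGS] R.-O. Buchweitz, G.-M. Greuel, F.-O. Schreyer, *Cohen–Macaulay modules on hypersurface singularities II*, Invent. Math. 88 (1987).
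* [BK] I. Burban, B. Kreußler, *Derived categories of irreducible projective curves of arithmetic genus one*, Compos. Math. 142 (2006).
* [Br] T. Bridgeland, *Stability conditions on triangulated categories*, Ann. of Math. 166 (2007).
* [Hi] N. Hiramatsu, *Krull–Gabriel dimension of Cohen–Macaulay modules over hypersurfaces of countable Cohen–Macaulay representation type*, arXiv (2021).
* [HLST] D. Hernández Ruipérez, A. C. López Martín, D. Sánchez Gómez, C. Tejero Prieto, *Moduli spaces of semistable sheaves on singular genus 1 curves*, IMRN (2009).
* [Ho] H. Holm, *The structure of balanced big Cohen–Macaulay modules over Cohen–Macaulay rings*, Glasgow Math. J. 59 (2017).
* [LP] I. Los, G. Puninski, *The Ziegler spectrum of the D-infinity plane singularity*, Colloq. Math. (2019).
* [LW] G. Leuschke, R. Wiegand, *Cohen–Macaulay Representations*, AMS, 2012.
* [N] T. Nakamura, *Indecomposable pure-injective objects in stable categories of Gorenstein-projective modules over Gorenstein orders*, with an appendix by R. Laking, arXiv (2022).
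* [O] D. Orlov, *Derived categories of coherent sheaves and triangulated categories of singularities*, Progr. Math. 270 (2009).
* [Pr] M. Prest, *Purity, Spectra and Localisation*, Cambridge University Press, 2009.
* [Pu] G. Puninski, *The Ziegler spectrum and Ringel's quilt of the A-infinity plane singularity*, arXiv (2016).
* [T] Y. Toda, *Gepner type stability conditions on graded matrix factorizations*, Algebr. Geom. 1 (2014).
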